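\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\cD}{\mathcal D}
\newcommand{\Ck}{\mathcal C_k}
\newcommand{\Cconv}{\mathcal C_{\mathrm{conv}}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Agnostic Learning of Polygons and Convex Sets in Cubic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every fixed $k\ge3$, we give a proper agnostic learner for convex $k$-gons in the plane that uses the optimal $O(\eps^{-2})$ examples and runs in time $\tO(\eps^{-3})$ under every distribution. The best previous running times were $\tO(\eps^{-2k})$ for $k\le5$, due to Eden, Glinskih, and Raskhodnikova, and $O(\eps^{-12})$ for larger $k$, due to Fischer and Kwek. We obtain the same bounds for arbitrary convex sets under the uniform distribution on a square. For that class, the fastest known learner used $\tO(\eps^{-2.5})$ examples and $\tO(\eps^{-5})$ time.

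We also reduce clique detection to proper agnostic learning of $k$-gons, already for triangles. Under the Combinatorial Clique hypothesis, our exponent $3$ is optimal among combinatorial learners. Under the Clique hypothesis, every proper learner needs time $\eps^{-\omega+o(1)}$, where $\omega$ is the matrix multiplication exponent. So, unless that hypothesis fails or $\omega=2$, the running time for $k$-gons cannot match the sample complexity.
\end{abstract}

\section{Introduction}

An agnostic learner receives randomly drawn labeled points, with no promise about the labels, and must classify within $\eps$ of the best concept in a given class. It is \emph{proper} if its output belongs to the class. For halfplanes, both the number of examples and the running time are $\eps^{-2}$ up to logarithmic factors~\cite{MP21}. Eden, Glinskih, and Raskhodnikova~\cite{EGR25} asked whether this is also possible for polygons and for convex sets, or whether these classes have an inherent gap between sample and time complexity. In this introduction, $k$ and the failure probability are constants.

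For convex $k$-gons, $\Theta(\eps^{-2})$ examples are necessary and sufficient. On a sample of size $s$, a best $k$-gon can be found in time $O(s^{2k-1}\log s)$, by Dobkin and Gunopulos~\cite{DG95}, or $O(ks^6)$, by Fischer and Kwek~\cite{FK96}. The latter gives an $O(\eps^{-12})$-time learner. Eden et al.\ achieved $\tO(\eps^{-2k})$, which is better for $k\le5$, and left larger $k$ open. We achieve $\tO(\eps^{-3})$ for every $k$ (Theorem~\ref{thm:kgon}). Our algorithm also finds an exactly optimal $k$-gon on $s$ points in time $\tO(ks^3)$.

For convex sets under the uniform distribution on a square, Berman, Murzabulatov, and Raskhodnikova~\cite{BMR22} used $O(\eps^{-2}\log\frac1\eps)$ examples and $\tO(\eps^{-8})$ time. Eden et al.\ lowered the time to $\tO(\eps^{-5})$ using $\tO(\eps^{-2.5})$ examples, and asked whether the extra examples are needed. They are not: we use $O(\eps^{-2})$ examples and $\tO(\eps^{-3})$ time (Theorem~\ref{thm:convex}).

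Finally, we show that an $O(\eps^{-c})$-time proper learner for $k$-gons detects cliques of size $3q$ in $n$-vertex graphs in time $\tO(n^{c(q+1)})$, for every fixed $q$ (Theorem~\ref{thm:hard}). The standard algorithm for this problem takes time $n^{\omega q+o(1)}$~\cite{NP85}, and known combinatorial algorithms take $n^{3q-o(1)}$. Under the hypotheses that these exponents are optimal, we get $c\ge\omega$ in general and $c\ge3$ for combinatorial learners, such as ours. Table~\ref{tab} summarizes the results.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & $k$-gons, $k\le5$ & $k$-gons, $k\ge6$ & \multicolumn{2}{c|}{Convex sets (uniform)}\\ \hline
Prior work & \cite{EGR25} & \cite{FK96} & \cite{BMR22} & \cite{EGR25}\\
\quad examples & $O(\eps^{-2})$ & $O(\eps^{-2})$ & $\tO(\eps^{-2})$ & $\tO(\eps^{-2.5})$\\
\quad time & $\tO(\eps^{-2k})$ & $O(\eps^{-12})$ & $\tO(\eps^{-8})$ & $\tO(\eps^{-5})$\\ \hline
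This work: examples & \multicolumn{2}{c|}{$O(\eps^{-2})$} & \multicolumn{2}{c|}{$O(\eps^{-2})$}\\
\quad time & \multicolumn{2}{c|}{$\tO(\eps^{-3})$} & \multicolumn{2}{c|}{$\tO(\eps^{-3})$}\\
\quad conditional lower bound & \multicolumn{2}{c|}{$\eps^{-\omega+o(1)}$; combinatorial: $\eps^{-3+o(1)}$} & \multicolumn{2}{c|}{---}\\ \hline
\end{tabular}
\caption{Proper agnostic learners, for constant $k$ and constant failure probability.}\label{tab}
\end{table}

\subsection{Our Techniques}

Both learners treat the boundary of a hypothesis as a cycle in a graph of size $\tO(\eps^{-2})$. Optimal paths in this graph are easy to find, but a cycle must end where it began. In both cases, we show that $\tO(\eps^{-1})$ guesses suffice to turn the cycle into a path.

\paragraph{Learner for $k$-gons.}
As in~\cite{MP18,EGR25}, a small subsample, here of size $m=\tO(1/\eps)$, defines $O(m^2)$ reference halfplanes, and the full sample evaluates them. The error of a polygon is a sum over pairs of consecutive sides. There are about $m^4$ such pairs, so we cannot list them. However, the cost of a pair is nearly a sum of two one-variable functions on certain product sets, which we call \emph{flat rectangles}. We chain flat rectangles into a network of size $\tO(m^2)$ that represents all pairs. This is a shortest-path analogue of the butterfly algorithm for oscillatory kernels~\cite{MB96,CDY09}. To handle arbitrary distributions, we build it on Chazelle's hierarchical cuttings~\cite{Cha93}. We then prove that $O(m\log m)$ flat rectangles cover all pairs whose slopes lie on opposite sides of a given value. Guessing one of these rectangles opens the cycle.

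\paragraph{Learner for convex sets.}
We use lattice polygons whose edges lie on lines with dyadic slopes and integer offsets. Related families of segments appear in the fast Radon transform~\cite{Bra98} and in multiscale detection~\cite{ADH05}. We approximate every convex set by an exactly convex polygon of this kind, by repeatedly cutting corners, an idea also used in~\cite{BMR22}. The top of the polygon can be placed in a fixed set of $\tO(1/\eps)$ points. The optimal sample size follows from classical bracketing bounds for convex sets.

\paragraph{Lower bound.}
The position of a polygon vertex along a line encodes a $q$-clique by Chinese remaindering. The point where an edge crosses a row of examples reveals one residue from each endpoint of the edge. Alternating labels along the row then test whether the two corresponding graph vertices are adjacent.

\subsection{Implications for Property Testing}

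Estimating the error of a proper learner's output on $O(\eps^{-2})$ fresh examples approximates, within $O(\eps)$, the distance from the labeling to the class; see~\cite{BMR22,EGR25}. Hence distance approximation and tolerant testing take time $\tO(\eps^{-3})$ for both of our classes. Our lower bound applies to distribution-free distance approximation for $k$-gons as well.

\subsection{Open Problems and Future Directions}

Two gaps remain. For $k$-gons, we do not determine the best exponent for learners that may use fast matrix multiplication. Conditionally, it lies between $\omega$ and $3$, and currently $\omega\le9/4$~\cite{Ope26}. For convex sets, we know no lower bound beyond the sample complexity, since our hard distributions are far from uniform. Our reduction also says nothing about improper learners.

\subsection{Related Work}

A maximum-weight convex polygon with no limit on the number of vertices can be found in $O(s^3)$ time~\cite{BDL11,ALP22}. Glazenburg et al.~\cite{GHP24} study optimal classification by two lines. Conditional lower bounds are known for maximum-weight boxes, from weighted cliques~\cite{BDT16}, and for halfspaces in higher dimensions~\cite{FPR26,MOP26}. Several standard hardness hypotheses were refuted in 2026, among them 3SUM, APSP, and weighted clique~\cite{AV26}, and hyperclique~\cite{Fis26}. We use only the hypotheses about cliques in unweighted graphs, for which we know of no refutation. The reduction itself is unconditional.

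\section{Preliminaries}

\subsection{Agnostic Learning}

We identify a region with its indicator function. For a distribution $\cD$ on points of $\R^2$ with labels in $\{0,1\}$, let $\err_\cD(P)$ be the probability that $P$ mislabels a random example. A \emph{proper agnostic learner} for a class $\mathcal C$ gets $\eps,\delta\in(0,\frac12)$ and independent examples from $\cD$. With probability at least $1-\delta$, it returns $P\in\mathcal C$ with $\err_\cD(P)\le\inf_{K\in\mathcal C}\err_\cD(K)+\eps$. For both of our classes this takes $\Omega(\eps^{-2}\log\frac1\delta)$ examples, by the usual reduction from estimating the bias of a coin.

The class $\Ck$ consists of the closed, bounded convex polygons with nonempty interior and at most $k$ vertices. (To get exactly $k$ vertices, enlarge a polygon slightly and cut off corners that contain no examples.) The class $\Cconv$ consists of the convex subsets of $[0,1]^2$. We work in the real RAM model. The notation $\tO$ hides factors polylogarithmic in $1/\eps$ and the number of examples.

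\subsection{Empirical Risk and Discrepancy}

Let $S$ be a multiset of $s$ examples. For a region $X$, let $\err_S(X)$ be the fraction of $S$ that $X$ mislabels, and let $\mu(X)$ be the fraction of $S$ that lies in $X$. Define
\[
\disc(X)=\tfrac1s\bigl(\#\{\text{positive examples in }X\}-\#\{\text{negative examples in }X\}\bigr).
\]
The sum $\err_S(X)+\disc(X)$ does not depend on $X$, so empirical risk minimization (ERM) amounts to maximizing $\disc$.

\subsection{Uniform Convergence}

The sample $S$ is \emph{$\eps$-representative} for a class if $|\err_S(P)-\err_\cD(P)|\le\eps$ for all $P$ in the class. For fixed $k$, the class $\Ck$ has bounded VC-dimension, so $O(\eps^{-2})$ examples are $\eps$-representative with probability at least $9/10$~\cite[Theorem 6.8]{SB14}. The analogue for convex sets goes back to Bolthausen~\cite{Bol78}.

\begin{fact}\label{fact:uc}
If the marginal of $\cD$ is uniform on $[0,1]^2$, then $O(\eps^{-2}\log\frac1\delta)$ examples are $\eps$-representative for the closed sets in $\Cconv$ with probability at least $1-\delta$.
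\end{fact}
\begin{proof}
The indicators of these sets can be covered by $e^{O(1/\beta)}$ brackets of $L_2$-size $\beta$~\cite[Corollary 2.7.9]{VW96}. The same holds for their loss functions. Since $\int_0^1\beta^{-1/2}d\beta$ is finite, the bracketing maximal inequality~\cite[Theorem 2.14.2]{VW96} gives $\mathbb E\sup_K|\err_S(K)-\err_\cD(K)|=O(s^{-1/2})$. McDiarmid's inequality completes the proof.
\end{proof}

\subsection{Geometric Tools}

\begin{fact}[Nets~\cite{HW87}]\label{fact:net}
Fix a family of regions of bounded VC-dimension. With probability at least $9/10$, a set of $O(\frac1\eta\log\frac1\eta)$ random points of $S$ meets every region $X$ of the family with $\mu(X)>\eta$.
\end{fact}

\begin{fact}[Range counting~\cite{Mat92}]\label{fact:range}
After $\tO(s)$ preprocessing, $\disc(X)$ can be computed in time $\tO(\sqrt s)$ for any intersection $X$ of $O(1)$ open or closed halfplanes.
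\end{fact}

\begin{fact}[Hierarchical cuttings~\cite{Cha93}]\label{fact:cut}
There is a constant $\rho>1$ with the following property. Given $m\ge1$ lines, one can construct in time $O(m^2)$ subdivisions $\Xi_0=\{\R^2\},\Xi_1,\dots,\Xi_h$ of the plane into possibly unbounded triangles, where $h=\lceil\log_\rho m\rceil$. Each triangle of $\Xi_j$ is divided into $O(1)$ triangles of $\Xi_{j+1}$. The subdivision $\Xi_j$ has $O(\rho^{2j})$ triangles, and at most $m/\rho^j$ lines cross the interior of each.
\end{fact}

We use the duality that maps the line $y=\alpha x-\beta$ to the point $(\alpha,\beta)$, and a point $p$ to the line $\beta=p_x\alpha-p_y$. It preserves incidences and above--below relations.

\section{Agnostic Learner and Approximate ERM for $k$-gons}\label{sec:kgon}

\begin{theorem}\label{thm:kgon}
For every fixed $k\ge3$, the class $\Ck$ has a proper agnostic learner that uses $O(\eps^{-2}\log\frac1\delta)$ examples and runs in time $\tO(\eps^{-3}\log\frac1\delta+\eps^{-2}\log^2\frac1\delta)$.
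\end{theorem}

We derive this theorem in Section~\ref{sec:amp} from the next one, which does not assume general position.

\begin{theorem}\label{thm:erm}
Let $S$ be a multiset of $s$ examples.
\begin{enumerate}
\item[(a)] For fixed $k\ge3$, a polygon in $\Ck$ whose empirical risk is within $\eps$ of the minimum can be found with probability at least $9/10$ in time $\tO(\eps^{-3}+\eps^{-2}\sqrt s+s)$.
\item[(b)] For every $k\ge3$, a polygon in $\Ck$ of minimum empirical risk can be found in time $\tO(ks^3)$.
\end{enumerate}
\end{theorem}

Throughout this section, $R$ is a set of $m\ge1$ distinct points of $S$, and $\eta\ge0$ is such that
\begin{equation}\label{eq:net}
\mu(X)\le\eta\quad\text{for every Boolean combination $X$ of at most $3k$ halfplanes with }X\cap R=\emptyset.
\end{equation}
After a shear, we may assume that the points of $R$ have distinct $x$-coordinates.

\subsection{Reference Halfplanes and Tours}

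A slope is \emph{critical} if it is the slope of a line through two points of $R$. The critical slopes divide $\R$ into open intervals, and we \emph{mark} two numbers in each interval. For $p\in R$, the slopes of the lines from $p$ to the other points of $R$ divide $\R$ into at most $m$ open intervals, the \emph{gaps} of $p$. A nonvertical closed halfplane has \emph{type} lower if it lies above its boundary, and type upper otherwise.

\begin{definition}[Sides]
A \emph{side} $e$ consists of an \emph{anchor} $p\in R$, a gap of $p$, and a type. A halfplane \emph{represents} $e$ if it has this type, its boundary passes through $p$, and its slope is in the gap. Let $e^-$ and $e^+$ be the representatives with the smallest and the largest marked slope. Let $L$ be the set of all halfplanes $e^\pm$, and let $p_u$ denote the anchor of $u\in L$.
\end{definition}

We have $|L|\le4m^2$. All representatives of a side contain the same points of $R$, and the anchor is the only point of $R$ on their boundaries. Keeping two representatives will let us ensure that the output is bounded.

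Direct the boundary of each halfplane so that the halfplane is on its left. A pair $(u,v)$ is a \emph{left turn} if the direction rotates counterclockwise from $u$ to $v$ by an angle in $(0,\pi)$. Equivalently, either the types agree and $v$ has the larger slope, or the types differ and $v$ has the smaller slope. For $u,v\in L$, define the \emph{cost}
\[
c(u,v)=\disc(u\setminus v)+(2k+3)\bigl(\mathbf 1[p_u\notin v]+\mathbf 1[p_v\notin u]\bigr).
\]

\begin{definition}[Tours]
A \emph{tour} is a cyclic sequence $e_1^-,e_1^+,\dots,e_t^-,e_t^+$, for sides $e_1,\dots,e_t$ with $t\le k$, in which all consecutive pairs are left turns and the type changes exactly twice. Its \emph{cost} is the sum of $c$ over the $2t$ consecutive pairs. It is \emph{valid} if $p_u\in v$ and $p_v\in u$ for every consecutive pair $(u,v)$. Its \emph{region} is the intersection of its halfplanes.
\end{definition}

The condition on types says that the direction rotates by $2\pi$ in total. It also implies $t\ge2$.

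\begin{lemma}\label{lem:tour}
\begin{enumerate}
\item[(a)] An invalid tour costs at least $3$. A valid tour with region $Q$ costs $\disc(\R^2\setminus Q)\le1$.
\item[(b)] Given a valid tour with region $Q$, one can find $P\in\Ck$ with $P\cap R=Q\cap R$ in time $O(km)$.
\item[(c)] For every $P\in\Ck$ that meets $R$, some valid tour has a region $Q$ with $Q\cap R=P\cap R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first statement holds because each of the at most $2k$ discrepancy terms is at least $-1$. Now let $u_1,\dots,u_{2t}$ be a valid tour, with anchors $p_i$, directions $d_i$, and outer normals $n_i$. Validity says that $p_{i+1}-p_i$ is a nonnegative combination of $d_i$ and $d_{i+1}$. So a closed curve through the anchors moves along $d_1,d_2,\dots$ in this order. When we follow it from $p_i$, the function $\ip{n_i}{\cdot}$ is first nonincreasing and then nondecreasing, and it returns to its initial value. Hence every anchor lies in $Q$, and every boundary line supports $Q$.

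Let $x\notin Q$. Then $x\notin u_i$ if and only if $\ip{n_i}{x-y}>0$ for all $y\in Q$. The vectors satisfying this condition form a convex cone inside an open halfplane. So the indices $i$ with $x\notin u_i$ form a nonempty cyclic interval. This interval is proper, because all turns are less than $\pi$. Thus $x$ lies in exactly one set $u_i\setminus u_{i+1}$. Points of $Q$ lie in none, which proves the formula.

(b) The intersection of any representatives $H_1,\dots,H_t$ of the sides agrees with $Q$ on $R$. If $t=2$, choose nonparallel representatives, and cut their wedge by a third halfplane that contains $Q\cap R$. If $t\ge3$, start with $H_i=e_i^+$. The turning angles are positive and sum to $2\pi$, so at most one is $\pi$ or more. Suppose this is the angle from $H_{i-1}$ to $H_i$. Since $(e_{i-1}^+,e_i^-)$ is a left turn, we can rotate $H_i$ toward $e_i^-$ until this angle is $\pi-\tau$, for an arbitrarily small $\tau>0$. The $t-2$ unchanged angles have a sum $\beta>0$, so the angle from $H_i$ to $H_{i+1}$ becomes $\pi+\tau-\beta<\pi$. Now all angles are less than $\pi$, and the intersection is bounded. Finally, move all lines slightly outward to get a nonempty interior.

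(c) Enlarge $P$ slightly and perturb it so that its slopes are finite and not critical. Then translate each of its halfplanes inward until the boundary touches the convex hull of $P\cap R$. None of this changes $P\cap R$. The resulting halfplanes $H_1,H_2,\dots$ represent sides $e_1,e_2,\dots$ whose anchors lie in $P\cap R$. Consecutive halfplanes form left turns, and the type changes twice. We show that $(e_i^+,e_{i+1}^-)$ is a left turn whenever $e_i\ne e_{i+1}$.

Suppose the types agree. If the anchors are equal, the two gaps are disjoint. If they differ, each anchor lies in the other halfplane, so the line through the anchors has a slope between those of $H_i$ and $H_{i+1}$. This slope separates the two gaps. In both cases, the gap of $e_i$ lies entirely below the gap of $e_{i+1}$, as required.

Suppose the types differ, so $H_i$ has the larger slope. The slope of $e_i^+$ is at least the larger mark in the interval containing the slope of $H_i$. The slope of $e_{i+1}^-$ is at most the smaller mark in the interval containing the slope of $H_{i+1}$. So $e_i^+$ has the larger slope, as required.

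Deleting consecutive repetitions of sides gives a tour. Its region agrees with $P$ on $R$. In particular, the region contains all the anchors, so the tour is valid.
\end{proof}

\subsection{A Small Network for All Left Turns}

The \emph{sign} of a point $p\in R$ on $u\in L$ records whether $p$ is above, on, or below the boundary of $u$.

\begin{definition}[Flat rectangles]
A set $U\times V\subseteq L\times L$ is a \emph{flat rectangle} if all of $U$ has one type, all of $V$ has one type, and every $p\in R$ has constant sign on $U$ or constant sign on $V$.
\end{definition}

\begin{lemma}\label{lem:flat}
If $U\times V$ is flat, then $|c(u,v)-c(u',v)-c(u,v')+c(u',v')|\le\eta$ for all $u,u'\in U$ and $v,v'\in V$.
\end{lemma}
\begin{proof}
The penalty term of $c(u,v)$ is a sum over $p\in R$ of terms that depend only on the two types and the signs of $p$ on $u$ and $v$. On $U\times V$, each such term depends on only one variable, so it cancels. In the discrepancy terms, all examples outside $X=(u\triangle u')\cap(v\triangle v')$ cancel, and each example in $X$ contributes $\pm1/s$. By flatness $X\cap R=\emptyset$, so $\mu(X)\le\eta$ by~\eqref{eq:net}.
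\end{proof}

Let $\xi=C\eta\log(2m)$ for a large enough absolute constant $C$.

\begin{definition}[Networks]
A \emph{network} for a set $E\subseteq L\times L$ is a directed acyclic graph with arc lengths. It has a source node (input) and a sink node (output) for each halfplane occurring in $E$. If $(u,v)\in E$, there is exactly one path from input $u$ to output $v$, and its length $\tilde c(u,v)$ is within $\xi$ of $c(u,v)$. If $(u,v)\notin E$, there is no such path. Its \emph{size} is the number of nodes and arcs.
\end{definition}

We first restate Fact~\ref{fact:cut} in the form we need. The \emph{dual point} of a halfplane is the dual of its boundary.

\begin{lemma}\label{lem:tree}
Let $\emptyset\ne U\subseteq L$, let $R'\subseteq R$, and put $r=|R'|+1$. In time $\tO(r|U|+r^2)$, one can build a tree of depth $O(\log2r)$ and bounded degree whose nodes are nonempty subsets of $U$. The root is $U$, and the children of a node partition it. Let $R_A$ be the set of points of $R'$ whose sign is not constant on the node $A$. Then:
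\begin{enumerate}
\item[(a)] $R_A=\emptyset$ for every leaf $A$;
\item[(b)] $\sum_A(|R_A|+1)^2=\tO(r^2)$;
\item[(c)] the dual points of any two siblings lie in opposite closed halfplanes of some line.
\end{enumerate}
\end{lemma}
\begin{proof}
If $R'=\emptyset$, take a single node. Otherwise, apply Fact~\ref{fact:cut} to the dual lines of $R'$, and send each dual point of $U$ down the hierarchy, breaking ties arbitrarily. Let $A$ be the set assigned to a triangle of $\Xi_j$. If $p\in R_A$, then the dual line of $p$ crosses the interior of the triangle, or contains one of its edges, or passes through a vertex that is a dual point of $U$. Each dual point of $U$ lies on only one dual line of $R$. Hence $|R_A|\le r/\rho^j+6$, and each level contributes $O(r^2)$ to the sum in (b).

At the last level $|R_A|=O(1)$. We add one more level by splitting $A$ according to the signs on $R_A$, which gives (a). For (c), triangles with disjoint interiors are separated by a line, and two sign classes are separated by the dual line of a point on which they differ. The sets $R_A$ can be computed directly in time $O(r|U|)$ per level.
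\end{proof}

\begin{lemma}\label{lem:butterfly}
Let $U,V\subseteq L$ each have a single type. Suppose that every point outside a given set $R'\subseteq R$ has constant sign on $U$ or on $V$. Put $b=|U|+|V|+(|R'|+1)^2$. Then $U\times V$ has a network of size $\tO(b)$. It can be built in time $\tO(bm)$ plus $\tO(b)$ evaluations of $c$.
\end{lemma}
\begin{proof}
Take the tree of Lemma~\ref{lem:tree} for $U$ and $R'$. For each node $A$, partition $V$ into \emph{classes} according to the signs on $R_A$. The classes correspond to faces of an arrangement of $|R_A|$ lines, so there are $O((|R_A|+1)^2)$ of them. For each class $B$, the rectangle $A\times B$ is flat, and we create a node $(A,B)$. If $A'$ is the parent of $A$, then $R_A\subseteq R_{A'}$, so each class $B'$ of $A'$ lies in one class $B$ of $A$. Fix elements $u_A\in A$ and $v_B\in B$, and add the following arcs:
\begin{itemize}
\item from input $u$ to $(A,V)$, where $A$ is the leaf containing $u$, of length $c(u,v_V)$;
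\item from $(A,B)$ to $(A',B')$, for $A',B'$ as above, of length $c(u_A,v_{B'})-c(u_A,v_B)$;
\item from $(U,B)$ to output $v$, for $v\in B$, of length $c(u_U,v)-c(u_U,v_B)$.
\end{itemize}
The unique path from $u$ to $v$ visits the nodes $(A,B)$ with $u\in A$ and $v\in B$. By Lemma~\ref{lem:flat} and induction, when it reaches $(A,B)$ after $i$ arcs, its length is within $i\eta$ of $c(u,v_B)$. One more application of the lemma handles the last arc. The total error is therefore at most $\xi$.

The size bound follows from Lemma~\ref{lem:tree}(b). We compute the classes of the root directly, and those of each child by merging the classes of its parent. This takes $O(m)$ time per element of $V$ and per arc.
\end{proof}

To restrict the network to left turns, we must compare slopes. The \emph{slope tree} is a balanced binary tree whose leaves are the distinct slopes occurring in $L$, in order. We identify a node $\Theta$ with the closed interval spanned by its leaves, and let $L_\Theta$ be the set of halfplanes of $L$ with slope in $\Theta$. Note that $\sum_\Theta|L_\Theta|=\tO(m^2)$. A pair \emph{straddles} $\Theta$ if it has one slope in each child of $\Theta$.

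\begin{lemma}\label{lem:network}
For every internal node $\Theta$, there is a network $G_\Theta$ for the left turns in $L_\Theta\times L_\Theta$. These networks have total size $\tO(m^2)$, and can all be built in time $\tO(m^3)$ plus $\tO(m^2)$ evaluations of $c$.
\end{lemma}
\begin{proof}
Take the tree of Lemma~\ref{lem:tree} for $L$ and $R$. We partition the left turns $(u,v)$ into \emph{blocks} according to:
\begin{itemize}
\item the types of $u$ and $v$;
\item the node $J$ of the slope tree that $(u,v)$ straddles;
\item the lowest node $A$ containing both $u$ and $v$ and, unless $A$ is a leaf, the children of $A$ containing them.
\end{itemize}
The types determine which of $u,v$ has the smaller slope, so each block is a rectangle $U\times V$. We keep only nonempty blocks. Each halfplane occurs in $\tO(1)$ blocks, so $\sum(|U|+|V|)=\tO(m^2)$.

We choose a set $R'$ for each block. If $A$ is a leaf, let $R'=\emptyset$. Otherwise, let $\gamma$ be the line separating the two children. Let $R'$ consist of the points of $R_A$ whose dual line meets $\gamma$ in the slab $J\times\R$. A point outside $R_A$ has constant sign on $U$. If $p\in R_A\setminus R'$, its dual line stays strictly on one side of $\gamma$ within the slab. So it misses the convex set formed by the slab and the opposite closed side of $\gamma$. That set contains the dual points of $U$ or those of $V$, so $p$ has constant sign on $U$ or on $V$. Thus Lemma~\ref{lem:butterfly} applies.

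Fix $A$, the two children, the types, and the depth of $J$. The intervals $J$ at this depth are disjoint, and each dual line other than $\gamma$ meets $\gamma$ at most once. So, with at most one exception, each point of $R_A$ belongs to $R'$ for at most one $J$. Over these blocks, $\sum(|R'|+1)^2$ is therefore $O(|R_A|^2)$ plus $O(1)$ per block. By Lemma~\ref{lem:tree}(b), the parameters $b$ of Lemma~\ref{lem:butterfly} sum to $\tO(m^2)$ over all blocks.

Let $G_\Theta$ be the union of the networks of the blocks with $J\subseteq\Theta$, sharing inputs and outputs. Each block is used in $\tO(1)$ of these unions.
\end{proof}

\subsection{Opening the Tour}

\begin{lemma}\label{lem:seam}
For every internal node $\Theta$, the set of left turns that straddle $\Theta$ is the union of a family $\mathcal F_\Theta$ of $O(m\log2m)$ flat rectangles. The family can be listed in time $\tO(m|L_\Theta|)$.
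\end{lemma}
\begin{proof}
If $|L_\Theta|\le m$, use rectangles whose first factor is a single halfplane. So assume $|L_\Theta|>m$. Apply a shear $y\mapsto y-\theta x$ that makes the slopes in one child of $\Theta$ positive and those in the other negative. In this proof, $u$ has positive slope and $v$ has negative slope. We write $u(x)$ and $v(x)$ for the heights of their boundaries at $x$, and $z$ for the point where the boundaries cross.

A \emph{scheme} assigns every point of $R$ to either $u$ or $v$ and prescribes its sign there. The pairs that obey a scheme form a rectangle. Splitting it by types, and ordering the factors suitably, gives at most four flat rectangles of left turns. It suffices to list $O(m\log2m)$ schemes such that every pair obeys one.

If $z\in R$, then $z$ is the anchor of both halfplanes. This fixes the sign on $u$ of every point weakly northwest or southeast of $z$, and the sign on $v$ of all other points. So $m$ schemes cover this case. If $z\notin R$, a small rotation of $u$ about its anchor moves $z$ along $v$ and changes no sign. We may therefore assume that $z$ shares no coordinate with a point of $R$.

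Consider a subset of $R$, split by a horizontal line into upper and lower points. It can obey one of two rules:
\begin{itemize}
\item \emph{left rule}: upper points are strictly above $u$, and lower points are strictly below $v$;
\item \emph{right rule}: upper points are strictly above $v$, and lower points are strictly below $u$.
\end{itemize}
For $x\ne z_x$, let $\iota(x)$ be the open interval between $u(x)$ and $v(x)$, with $\iota(\pm\infty)=\R$. This interval contains $z_y$.

Build a balanced tree of open vertical slabs. The root is the plane, and a slab that contains points of $R$ is split at the $x$-coordinate of its median point. Call a slab $a<x<b$ containing $z$ \emph{wide} if each of $\iota(a)$ and $\iota(b)$ contains the height of a point of $R$ in the slab. The root is wide, and the leaves contain no points and are not wide. So some wide slab $I$, given by $a<x<b$, has a child that contains $z$ and is not wide. Say this child is $a<x<d$; the other case is symmetric. We divide $R$ into four groups.
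\begin{enumerate}
\item \emph{Points with $x\le a$.} Since $I$ is wide, $\iota(a)$ contains the height of a point of $R\cap I$. Hence it contains one of the at most two such heights adjacent to $z_y$. Split at that height, the group obeys the left rule.
\item \emph{Points with $x\ge b$.} In the same way, this group obeys the right rule when split at one of those two heights.
\item \emph{Points with $d\le x<b$.} Since $z_x<d$, this group obeys the right rule when split at $z_y$.
\item \emph{Points with $a<x<d$.} Split them at $z_y$. The child is not wide, so $\iota(d)$ or $\iota(a)$ contains none of their heights. In the first case, upper points have $y\ge u(d)>u(x)$ and lower points have $y\le v(d)<v(x)$, so the left rule holds. In the second case, upper points have $y\ge v(a)>v(x)$ and lower points have $y\le u(a)<u(x)$, so the right rule holds.
\end{enumerate}
The resulting scheme is determined by $I$, the rank of $z_y$ among the heights in $R\cap I$, and $O(1)$ further bits. So the number of schemes is $O(\sum_I(|R\cap I|+1))=O(m\log2m)$.

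Each of these schemes requires a line to pass below one set of points and above another. After computing their convex hulls, we can test a line in time $O(\log2m)$. Each scheme thus takes time $\tO(m+|L_\Theta|)=\tO(|L_\Theta|)$.
\end{proof}

\subsection{The Approximate ERM and Its Analysis}

In the algorithm, the \emph{estimated cost} of a tour in $L_\Theta$ charges $c$ to each pair $(e_i^-,e_i^+)$ and $\tilde c$ to each pair $(e_i^+,e_{i+1}^-)$, with the one exception stated in Step~2.

\begin{algorithm}[ERM for $k$-gons]\label{alg:kgon}
The input is $S$ and a set $R$ satisfying~\eqref{eq:net}.
\begin{enumerate}
\item Build the structure of Fact~\ref{fact:range}, the set $L$, the networks $G_\Theta$, and the families $\mathcal F_\Theta$.
\item For each internal node $\Theta$ and each nonempty $U\times V\in\mathcal F_\Theta$, fix $(u_0,v_0)\in U\times V$. Among the tours in $L_\Theta$ whose closing pair $(u,v)=(e_t^+,e_1^-)$ lies in $U\times V$, find one of least estimated cost. Here the closing pair is charged $\tilde c(u,v_0)+\tilde c(u_0,v)-\tilde c(u_0,v_0)$.
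\item For each $\Theta$ and each side $e$ such that $(e^-,e^+)$ straddles $\Theta$, find a tour in $L_\Theta$ of least estimated cost among those that use $e$.
\item Take the tour of least estimated cost found. If it is valid, convert it to a polygon by Lemma~\ref{lem:tour}(b). Return the better on $S$ of this polygon and a triangle containing no example.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:erm}]
For (a), let $\eta=c_0\eps/\log(2/\eps)$ for a small constant $c_0=c_0(k)$. By Fact~\ref{fact:net}, a random set $R$ of size $m=\tO(1/\eps)$ satisfies~\eqref{eq:net} with probability at least $9/10$. For (b), let $R$ consist of all points of $S$, and let $\eta=0$.

\emph{Correctness.} Every tour is considered in Step~2 or Step~3. Indeed, let $\Theta$ be the lowest node containing all its slopes. Some consecutive pair straddles $\Theta$. If this pair has the form $(e^-,e^+)$, then Step~3 considers the tour. Otherwise Step~2 does, after a cyclic shift.

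By Lemma~\ref{lem:flat}, every estimated cost is within $\zeta=(k+2)\xi+\eta$ of the true cost. Our choice of $\eta$ ensures $2\zeta+2\eta\le\eps$ in case (a), and $\zeta=0$ in case (b).

Let $P^*\in\Ck$ maximize $\disc$. If $P^*$ misses $R$, then $\disc(P^*)\le\eta$, and the empty triangle is good enough. Otherwise, Lemma~\ref{lem:tour}(c) gives a valid tour whose region $Q^*$ agrees with $P^*$ on $R$. The tour chosen in Step~4 costs at most $2\zeta<1$ more than this one. By Lemma~\ref{lem:tour}(a), it is valid, and its region $Q$ satisfies $\disc(Q)\ge\disc(Q^*)-2\zeta$. Let $P$ be the polygon obtained from it. Applying~\eqref{eq:net} to $P\triangle Q$ and to $P^*\triangle Q^*$ gives $\disc(P)\ge\disc(P^*)-2\zeta-2\eta$.

\emph{Running time.} Step~1, including the costs $c(e^-,e^+)$, takes time $\tO(m^3+m^2\sqrt s+s)$. For each $\Theta$, Step~2 performs $\tO(m)$ searches. Step~3 performs at most $2m$, since an anchor has at most one gap meeting both children of $\Theta$.

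Each search is a shortest-path computation in an acyclic graph. The graph has a layer for each number of sides used so far (at most $k$) and each number of type changes so far (at most two). A layer contains the arcs $e^-\to e^+$, and layers are joined by copies of $G_\Theta$. In Step~3, the path runs from $e^+$ to $e^-$. In Step~2, it starts in $V$ and ends in $U$. The charge for the closing pair is a function of $v$ plus a function of $u$, so we add these at the two ends of the path. They are computed by one forward pass over $G_\Theta$ from $u_0$ and one backward pass from $v_0$. Whether the closing pair changes type is determined by the rectangle.

A search thus takes time $O(k(|G_\Theta|+|L_\Theta|))$. By Lemma~\ref{lem:network}, all searches together take time $\tO(km^3)$. The total is $\tO(km^3+m^2\sqrt s+ks)$, which gives both bounds.
\end{proof}

\section{Agnostic Learner for Convex Sets}

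\begin{theorem}\label{thm:convex}
Over distributions whose marginal is uniform on $[0,1]^2$, the class $\Cconv$ has a proper agnostic learner that uses $O(\eps^{-2}\log\frac1\delta)$ examples and runs in time $\tO(\eps^{-3}\log\frac1\delta)$.
\end{theorem}

Rescale the square to $[0,N]^2$, where $N=2^\ell=\Theta(\frac1\eps\log\frac1\eps)$ with a large enough constant.

\begin{definition}[Steps and convex walks]
A \emph{dyadic line} has an equation $\ip\nu x=b$, where $b$ is an integer and $\nu$ is $(a/N,\pm1)$ or $(\pm1,a/N)$ for an integer $|a|\le N$. A \emph{step} is a directed segment in $[0,N]^2$ between consecutive integer points of a dyadic line. A \emph{convex walk} from $z$ is a sequence of steps from $z$ back to $z$ whose directions form a nondecreasing sequence of angles in $[\pi,3\pi]$.
\end{definition}

A convex walk goes counterclockwise around a convex polygon, possibly degenerate, starting from a highest point. We allow the empty walk. There are only $O(N^2\log N)$ steps. Indeed, if $\nu=(a/2^j,\pm1)$ with the fraction in lowest terms, then the integer points on the corresponding lines have $x$-coordinates divisible by $2^j$. So each of these $O(2^j)$ normals gives $O(N^2/2^j)$ steps, and the normals $(\pm1,a/2^j)$ are symmetric.

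The starting points come from the following set of size $O(N\log N)$:
\[
Z=[0,N]^2\cap\bigcup_{j=0}^{\ell}\bigl(2^j\mathbb Z\times2^{\ell-j}\mathbb Z\bigr).
\]

\begin{algorithm}[Learner for convex sets]\label{alg:convex}\leavevmode
\begin{enumerate}
\item Draw a sample $S$ of $s=O(\eps^{-2}\log\frac1\delta)$ examples.
\item For each step, compute $\disc$ of the trapezoid between the step and the $x$-axis. The \emph{weight} of the step is this number if the step goes left, its negative if the step goes right, and $0$ if the step is vertical.
\item For each $z\in Z$, find a convex walk from $z$ of maximum weight.
\item Return the polygon of the heaviest walk found.
\end{enumerate}
\end{algorithm}

\subsection{A Nearly Optimal Walk}

\begin{claim}\label{clm:Z}
Every convex set $X\subseteq[0,N]^2$ that misses $Z$ has area at most $8N$.
\end{claim}
\begin{proof}
By approximation from inside, we may assume that $X$ is compact. Let $H$ be its height and $w$ the length of its longest horizontal chord. If the area exceeds $8N$, then $wH>8N$, and so $w>8$. By convexity, the chords have length at least $w/2$ over an interval of heights of length $H/2$. Choose $j$ with $2^j<w/2\le2^{j+1}$. Then $2^{\ell-j}\le4N/w<H/2$. So one of these chords has a height divisible by $2^{\ell-j}$, and it contains a point whose $x$-coordinate is divisible by $2^j$. This point is in $Z$, a contradiction.
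\end{proof}

\begin{lemma}\label{lem:dyadic}
Let $K_0$ be the convex hull of a nonempty set of integer points in $[0,N]^2$. There is a possibly degenerate convex polygon $Q\supseteq K_0$ with integer vertices and with edges on dyadic lines, such that $Q$ has the same axis-parallel bounding box as $K_0$ and $Q\setminus K_0$ has area $O(N\log N)$.
\end{lemma}
\begin{proof}
Write $h_C(\nu)=\max_{x\in C}\ip\nu x$, and let $\Sigma$ be the boundary of $[-1,1]^2$. We maintain a compact convex set $C\supseteq K_0$ and a partition of $\Sigma$ into segments, such that $h_C$ is an integer at every endpoint. Initially $C=K_0$, and the segments are the eight halves of the sides of $\Sigma$. Let $Q$ be the intersection of the supporting halfplanes of $C$ whose normals are endpoints.

The \emph{apex} $v$ of a segment $[\nu_1,\nu_2]$ is the common point of its two supporting lines. The apexes are the vertices of $Q$, and $h_Q(\nu)=\ip\nu v$ on the segment. Moreover,
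\begin{equation}\label{eq:outside}
\ip\nu v\le h_C(\nu)\qquad\text{for every }\nu\in\Sigma\text{ not interior to the segment.}
\end{equation}
To see this, order $\nu_1,\nu_2$ counterclockwise, and let $z_1,z_2\in C$ be points on the two lines. Then $\ip\nu{v-z_1}\le0$ on the half-turn of directions ending at $\nu_1$, and $\ip\nu{v-z_2}\le0$ on the half-turn starting at $\nu_2$.

We run $\ell$ rounds, in each of which we process every unfinished segment once. Let $\nu_0$ be its midpoint, let $z\in C$ attain $h_C(\nu_0)$, and put $b=\lceil h_C(\nu_0)\rceil$. The function $g(\nu)=\ip\nu{v-z}$ is affine on the segment and nonnegative at both ends. Hence $0\le g\le2g(\nu_0)$ on the segment. There are two cases.
\begin{itemize}
\item If $\ip{\nu_0}v\le b$, declare the segment finished. Here $g(\nu_0)<1$, so $h_Q\le h_C+2$ on the segment.
\item Otherwise, let $z'$ be the point between $z$ and $v$ with $\ip{\nu_0}{z'}=b$. Replace $C$ by the convex hull of $C\cup\{z'\}$, and split the segment at $\nu_0$. Now $h_C(\nu_0)=b$. By~\eqref{eq:outside}, $h_C$ changes only in the interior of the segment. There it grows by at most $2$, because $\ip\nu{z'-z}$ is a multiple $\lambda g(\nu)$ with $\lambda\ge0$ and $\lambda g(\nu_0)<1$.
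\end{itemize}
The values at endpoints never change, so $Q$ always has the bounding box of $K_0$. At the end, $h_C\le h_{K_0}+2\ell$ on $\Sigma$. A segment that is still unfinished has length $1/N$. On it,
\[
h_Q(\nu)-h_C(\nu)\le\ip\nu{v-z_1}=\ip{\nu-\nu_1}{v-z_1}\le1,
\]
since $v,z_1\in[0,N]^2$. Thus $h_Q\le h_{K_0}+2\ell+2$ on all of $\Sigma$. So $Q$ lies within distance $O(\ell)$ of $K_0$, whose perimeter is at most $4N$. This gives the area bound.

The edges lie on dyadic lines by construction. Up to symmetry, a segment has endpoints $(a/2^j,1)$ and $((a+1)/2^j,1)$, with integer offsets $b_1$ and $b_2$. Its apex is $(2^j(b_2-b_1),\,b_1-a(b_2-b_1))$, an integer point.
\end{proof}

\begin{lemma}\label{lem:walk}
For every convex $K\subseteq[0,N]^2$, some convex walk from a point of $Z$ has a polygon $Q$ such that $K\triangle Q$ has area $O(N\log N)$.
\end{lemma}
\begin{proof}
We may assume that $K$ is closed. If $K$ misses $Z$, use the empty walk and Claim~\ref{clm:Z}. Otherwise, let $z$ be a highest point of $K\cap Z$, and let $K'=K\cap\{y\le z_y\}$. The set $K\setminus K'$ is convex and misses $Z$, so it has area at most $8N$.

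Let $K_0$ be the convex hull of all points obtained from points of $K'$ by rounding each coordinate up or down. Then $K'\subseteq K_0$, the difference has area $O(N)$, and $z$ is a highest point of $K_0$. Take $Q$ from Lemma~\ref{lem:dyadic}. If $Q$ has area zero, use the empty walk. Otherwise, $z$ is an integer point on the top of $Q$, and the boundary of $Q$ is a convex walk from $z$.
\end{proof}

\subsection{The Proof of Theorem~\ref{thm:convex}}

With probability $1$, no example lies on a dyadic line. Then the weight of every convex walk equals the discrepancy of its polygon. So Algorithm~\ref{alg:convex} returns a polygon $\hat Q$ of least empirical risk among the polygons of convex walks from $Z$. By Fact~\ref{fact:uc}, the sample is $\frac\eps3$-representative with probability at least $1-\delta$. Given any convex $K$, take $Q$ from Lemma~\ref{lem:walk}. The set $K\triangle Q$ has probability $O(\frac{\log N}N)\le\frac\eps3$, so
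\[
\err_\cD(\hat Q)\le\err_S(\hat Q)+\tfrac\eps3\le\err_S(Q)+\tfrac\eps3\le\err_\cD(Q)+\tfrac{2\eps}3\le\err_\cD(K)+\eps.
\]

By Fact~\ref{fact:range}, Step~2 takes time $\tO(s+N^2\sqrt s)$. For Step~3, sort the steps once by angle, listing the horizontal leftward steps at both $\pi$ and $3\pi$. Order steps of equal angle along their direction. For each $z$, make one pass over this list, maintaining for every integer point the maximum weight of a walk from $z$ to it that uses the steps seen so far in order. A pass takes time $O(N^2\log N)$. The total time is $\tO(N^3+N^2\sqrt s+s)=\tO(\eps^{-3}\log\frac1\delta)$. \qed

\section{A Lower Bound for $k$-gons}

The \emph{Clique hypothesis} states that, for all fixed $q\ge1$ and $\gamma>0$, no randomized algorithm detects a $3q$-clique in an $n$-vertex graph in time $O(n^{\omega q-\gamma})$. The \emph{Combinatorial Clique hypothesis} states the same with $3$ in place of $\omega$ for combinatorial algorithms; see~\cite{ABV18}. As usual, ``combinatorial'' is an informal term that excludes fast matrix multiplication and similar algebraic methods. Our learners and our reduction are combinatorial.

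\begin{theorem}\label{thm:hard}
Fix $k\ge3$ and $c\ge1$. Suppose that $\Ck$ has a proper agnostic learner that runs in time $O(\eps^{-c})$ for $\delta=1/3$. Then, for every fixed $q$, cliques of size $3q$ in $n$-vertex graphs can be detected in randomized time $\tO(n^{c(q+1)})$, in the same model of computation. The same conclusion follows from distribution-free distance approximation for $\Ck$ in time $O(\eps^{-c})$, or from exact ERM for $\Ck$ in time $O(s^c)$.
\end{theorem}

Letting $q$ grow, we get $c\ge\omega$ under the Clique hypothesis, and $c\ge3$ for combinatorial algorithms under the Combinatorial Clique hypothesis. In this section, implied constants depend on $k$ and $q$, and $n$ is sufficiently large.

\subsection{Encoding Cliques}

Let $G$ be a simple graph on $\{0,\dots,n-1\}$. Choose distinct primes $p_{i,j}\in[n,2n]$ for $i\in[k]$ and $j\in[q]$, and put $D=(2n)^q$. The index $i$ is taken modulo $k$. An integer $0\le a<\prod_jp_{i,j}$ is an \emph{$i$-code} if its residues modulo $p_{i,1},\dots,p_{i,q}$ are $q$ distinct vertices forming a clique. By the Chinese remainder theorem, each ordered $q$-clique has an $i$-code.

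We impose the following \emph{tests} on a tuple $(a_1,\dots,a_k)$, where $a_i$ is an $i$-code.
\begin{itemize}
\item For $i\in\{1,2,k\}$ and all $j,j'$, the vertices $a_i\bmod p_{i,j}$ and $a_{i+1}\bmod p_{i+1,j'}$ are adjacent.
\item For $3\le i<k$ and all $j$, the vertices $a_i\bmod p_{i,j}$ and $a_{i+1}\bmod p_{i+1,j}$ are equal.
\end{itemize}
Some tuple passes all tests if and only if $G$ has a $3q$-clique.

Each test involves $a_i\bmod p$ and $a_{i+1}\bmod p'$ for two distinct primes $p,p'$. Both residues are determined by the integer $p'a_i-pa_{i+1}$. So the test has the form
\[
p'a_i-pa_{i+1}\in T
\]
for a set $T$ of integers in $[-2nD,2nD]$, which can be listed in time $\tO(nD)$.

\subsection{The Hard Sample}

Fix a convex $k$-gon with rational vertices $V_1,\dots,V_k$, and put $d_i=V_{i+1}-V_{i-1}$. The line $\Lambda_i=V_i+\R d_i$ touches this polygon only at $V_i$. Let $\nu_i$ be a rational outer normal of the edge $V_iV_{i+1}$. The constants $\kappa_i=\ip{\nu_i}{d_i}$ and $\kappa_i'=-\ip{\nu_i}{d_{i+1}}$ are positive. Put $\beta=(nD)^{-2}$ and $\tau=n^{-2}$. The sample $S$ consists of \emph{rows} of collinear examples, of two kinds.

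\paragraph{Corner rows.}
For $i\in[k]$, let $A_i(a)=V_i+\beta ad_i$. For every $i$-code $a$, place a positive example at $A_i(a)$ and negative examples at $A_i(a\pm\tau)$.

\paragraph{Test rows.}
For each test, with parameters $i,p,p',T$, define $\lambda$ and $\sigma$ by
\[
(1-\lambda)\kappa_i=\sigma p',\qquad\lambda\kappa_i'=\sigma p.
\]
Then $\sigma=\Theta(1/n)$, and $\lambda\in(0,1)$ is bounded away from $0$ and $1$. Let
\[
B(t)=(1-\lambda)V_i+\lambda V_{i+1}+\beta\sigma t\,\nu_i/\|\nu_i\|^2.
\]
For every $t\in T$, place a positive example at $B(t-\frac13)$ and a negative example at $B(t+\frac13)$.

\medskip
The sample has size $s=O(nD)=O(n^{q+1})$. Its points are distinct and have rational coordinates of $O(\log n)$ bits, and it can be built in time $\tO(n^{q+1})$.

The \emph{score} of a region on a row is the number of positive examples of the row that it contains, minus the number of negative ones. A convex set contains a contiguous part of each row, so it scores at most $1$ on each row. On a corner row, it scores $1$ exactly when it contains one positive example and no other example of the row.

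\begin{claim}\label{clm:test}
For each $i$, let $a_i$ be an $i$-code and let $W_i=A_i(a_i)+O(\beta\tau)$. Then the polygon $W_1\cdots W_k$ scores $1$ on a test row if $(a_1,\dots,a_k)$ passes that test, and $0$ otherwise.
\end{claim}
\begin{proof}
We have $W_i=V_i+O(\beta D)$. The row lies within $O(\beta D)$ of $B(0)$, so only the edge $W_iW_{i+1}$ matters. This edge meets the line of the row at a point $X=(1-\lambda')W_i+\lambda'W_{i+1}$ with $\lambda'=\lambda+O(\beta D)$. Therefore
\begin{align*}
\ip{\nu_i}{X-V_i}&=\beta\bigl((1-\lambda)\kappa_ia_i-\lambda\kappa_i'a_{i+1}\bigr)+O(\beta\tau+\beta^2D^2)\\
&=\beta\sigma\bigl(p'a_i-pa_{i+1}+O(1/n)\bigr).
\end{align*}
Put $t^*=p'a_i-pa_{i+1}$. For $t\in T$, the polygon contains both examples associated with $t$ if $t<t^*$, neither if $t>t^*$, and only the positive one if $t=t^*$.
\end{proof}

\begin{lemma}\label{lem:reduction}
Some $P\in\Ck$ scores $1$ on every row if and only if $G$ has a $3q$-clique.
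\end{lemma}
\begin{proof}
Suppose that $(a_1,\dots,a_k)$ passes all tests. The polygon with vertices $A_i(a_i)$ meets $\Lambda_i$ only at $A_i(a_i)$, so it scores $1$ on each corner row. By Claim~\ref{clm:test}, it scores $1$ on each test row.

Conversely, suppose that $P$ scores $1$ on every row. For each $i$, it contains a point $A_i=A_i(a_i)$ for some $i$-code $a_i$, and $P\cap\Lambda_i$ lies between $A_i(a_i-\tau)$ and $A_i(a_i+\tau)$. Since $P$ meets $\Lambda_i$, it has a vertex $W_i$ on $\Lambda_i$ or on the side of $\Lambda_i$ opposite to $A_{i\pm1}$. The segments from $W_i$ to $A_{i-1}$ and to $A_{i+1}$ lie in $P$, so they meet $\Lambda_i$ within $O(\beta\tau)$ of $A_i$. Thus $W_i$ is the intersection of two lines that pass within $O(\beta\tau)$ of $A_i$. The angle between these lines is close to the angle of the fixed polygon at $V_i$, which is bounded away from $0$ and $\pi$. Hence $W_i=A_i+O(\beta\tau)$.

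In particular, $W_1,\dots,W_k$ are distinct, so they are all the vertices of $P$. By Claim~\ref{clm:test}, the tuple $(a_1,\dots,a_k)$ passes every test.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The total score of $P$ is $s\cdot\disc(P)$. By Lemma~\ref{lem:reduction}, the minimum empirical risk over $\Ck$ determines whether $G$ has a $3q$-clique. Run the learner on the uniform distribution over $S$ with $\eps=1/(3s)$. All errors are multiples of $1/s$, so with probability at least $2/3$ it returns an exact minimizer, whose risk we compute in time $O(s)$. A distance estimate with error $1/(3s)$ also determines the minimum risk, as does exact ERM. In each case the total time is $\tO(s^c+n^{q+1})=\tO(n^{c(q+1)})$.
\end{proof}

\section{Amplification of Success Probability}\label{sec:amp}

It remains to turn Theorem~\ref{thm:erm} into a learner. We use the standard repeat-and-validate argument, as in~\cite{EGR25}.

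\begin{proof}[Proof of Theorem~\ref{thm:kgon}]
Draw $O(\eps^{-2})$ examples, enough to be $\frac\eps6$-representative for $\Ck$ with probability at least $9/10$. Apply Theorem~\ref{thm:erm}(a) with accuracy $\frac\eps6$. In time $\tO(\eps^{-3})$, this gives a polygon whose error is within $\frac\eps2$ of optimal with probability at least $4/5$.

Repeat this $r=\lceil\log_2\frac2\delta\rceil$ times on independent samples. With probability at least $1-\frac\delta2$, some repetition succeeds. Then draw $O(\eps^{-2}\log\frac r\delta)=O(\eps^{-2}\log\frac1\delta)$ fresh examples. By Hoeffding's inequality, with probability at least $1-\frac\delta2$, they estimate the errors of all $r$ polygons within $\frac\eps4$. If both events occur, the polygon with the smallest estimate has error within $\eps$ of optimal, and we return it. Computing the estimates takes time $O(\eps^{-2}\log^2\frac1\delta)$.
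\end{proof}

\begin{thebibliography}{GHP+24}\small

\bibitem[ABV18]{ABV18} A. Abboud, A. Backurs, and V. Vassilevska Williams. If the current clique algorithms are optimal, so is Valiant's parser. \emph{SIAM J. Comput.} 47, 2018.

\bibitem[ADH05]{ADH05} E. Arias-Castro, D. L. Donoho, and X. Huo. Near-optimal detection of geometric objects by fast multiscale methods. \emph{IEEE Trans. Inform. Theory} 51, 2005.

\bibitem[ALP22]{ALP22} M. A. Abam, A. Mohammad Lavasani, and D. Pankratov. Maximum weight convex polytope. arXiv:2207.12915, 2022.

\bibitem[AV26]{AV26} J. Alman and V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.

\bibitem[BDL+11]{BDL11} C. Bautista-Santiago, J. M. D\'iaz-B\'a\~nez, D. Lara, P. P\'erez-Lantero, J. Urrutia, and I. Ventura. Computing optimal islands. \emph{Oper. Res. Lett.} 39, 2011.

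\bibitem[BDT16]{BDT16} A. Backurs, N. Dikkala, and C. Tzamos. Tight hardness results for maximum weight rectangles. arXiv:1602.05837, 2016.

\bibitem[BMR22]{BMR22} P. Berman, M. Murzabulatov, and S. Raskhodnikova. Tolerant testers of image properties. \emph{ACM Trans. Algorithms} 18, 2022.

\bibitem[Bol78]{Bol78} E. Bolthausen. Weak convergence of an empirical process indexed by the closed convex subsets of $I^2$. \emph{Z. Wahrsch. Verw. Gebiete} 43, 1978.

\bibitem[Bra98]{Bra98} M. L. Brady. A fast discrete approximation algorithm for the Radon transform. \emph{SIAM J. Comput.} 27, 1998.

\bibitem[CDY09]{CDY09} E. Cand\`es, L. Demanet, and L. Ying. A fast butterfly algorithm for the computation of Fourier integral operators. \emph{Multiscale Model. Simul.} 7, 2009.

\bibitem[Cha93]{Cha93} B. Chazelle. Cutting hyperplanes for divide-and-conquer. \emph{Discrete Comput. Geom.} 9, 1993.

\bibitem[DG95]{DG95} D. P. Dobkin and D. Gunopulos. Concept learning with geometric hypotheses. \emph{COLT}, 1995.

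\bibitem[EGR25]{EGR25} T. Eden, L. Glinskih, and S. Raskhodnikova. Fast agnostic learners in the plane. arXiv:2510.18057, 2025.

\bibitem[Fis26]{Fis26} N. Fischer. The hyperclique hypothesis is false. arXiv:2611.03880, 2026.

\bibitem[FK96]{FK96} P. Fischer and S. Kwek. Minimizing disagreement for geometric regions using dynamic programming, with applications to machine learning and computer graphics. eCOLT report eC-TR-96-004, 1996.

\bibitem[FPR26]{FPR26} R. Ferreira Pinto Jr., D. Palit, and S. Raskhodnikova. Computational complexity in property testing. \emph{SODA}, 2026.

\bibitem[GHP+24]{GHP24} E. Glazenburg, T. van der Horst, T. Peters, B. Speckmann, and F. Staals. Robust bichromatic classification using two lines. arXiv:2401.02897, 2024.

\bibitem[HW87]{HW87} D. Haussler and E. Welzl. $\eps$-nets and simplex range queries. \emph{Discrete Comput. Geom.} 2, 1987.

\bibitem[Mat92]{Mat92} J. Matou\v sek. Efficient partition trees. \emph{Discrete Comput. Geom.} 8, 1992.

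\bibitem[MB96]{MB96} E. Michielssen and A. Boag. A multilevel matrix decomposition algorithm for analyzing scattering from large structures. \emph{IEEE Trans. Antennas Propag.} 44, 1996.

\bibitem[MOP26]{MOP26} A. Munteanu, S. Omlor, and J. M. Phillips. Hardness of high-dimensional linear classification. arXiv:2603.19061, 2026.

\bibitem[MP18]{MP18} M. Matheny and J. M. Phillips. Computing approximate statistical discrepancy. \emph{ISAAC}, 2018.

\bibitem[MP21]{MP21} M. Matheny and J. M. Phillips. Approximate maximum halfspace discrepancy. \emph{ISAAC}, 2021.

\bibitem[NP85]{NP85} J. Ne\v set\v ril and S. Poljak. On the complexity of the subgraph problem. \emph{Comment. Math. Univ. Carolin.} 26, 1985.

\bibitem[Ope26]{Ope26} OpenAI. An upper bound of $9/4$ for the matrix multiplication exponent. Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem[SB14]{SB14} S. Shalev-Shwartz and S. Ben-David. \emph{Understanding Machine Learning}. Cambridge University Press, 2014.

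\bibitem[VW96]{VW96} A. W. van der Vaart and J. A. Wellner. \emph{Weak Convergence and Empirical Processes}. Springer, 1996.

\end{thebibliography}
\end{document}
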